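\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={25mm,25mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Free multiplicities on complex reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex reflection arrangement is free with every invariant multiplicity function, with no congruence condition on its values, and we give a formula for the exponents.

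We also prove converse results for irreducible groups. If the arrangement is not supersolvable, then a positive multiplicity whose values have a large common divisor is free only if it is invariant. In types $D$ and $E$ the divisor $2$ suffices. Moreover, every free multiplicity with large values lies at bounded distance from an invariant one, and for groups other than $F_4$ and $G_{26}$ such multiplicities form finitely many arithmetic progressions. In the supersolvable case we list the positive free multiplicities with a large common divisor.
\end{abstract}

\maketitle

\section{Introduction}

We start with a finite Coxeter group $W$ and its arrangement of mirrors $\A$. A function $\nu\colon\A\to\Z_{\ge0}$ determines Ziegler's module $D(\A,\nu)$ of logarithmic vector fields \cite{Z}, and we call $\nu$ {\it free} if this module is free. K.~Saito proved that $\nu=1$ is free \cite{Sa}. Solomon and Terao treated $\nu=2$ \cite{ST}, and Terao treated all constant multiplicities \cite{T} (see also \cite{Y}). Finally, Abe, Terao and Wakamiko showed by a case-by-case analysis that all $W$-invariant multiplicities are free \cite{ATWaka}.

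For a complex reflection group the known results depend on the residue of $\nu_H$ modulo the order $n_H$ of the pointwise stabiliser of $H\in\A$. The case $\nu=1$ is due to Terao \cite{T80}. The case $\nu=n-1$ was considered by Ziegler and completed by Hoge and R\"ohrle with a computer \cite{HR2}. Hoge, Mano, R\"ohrle and Stump proved that $mn$ and $mn+1$ are free for constant $m$ if $W$ is well-generated or imprimitive \cite{HMRS}. Abe, Enomoto, Feigin and Yoshinaga extended this to all $W$ and all invariant functions $m$ \cite{AEFY}, using the quasi-invariants of Berest and Chalykh \cite{BC}. A uniform treatment of invariant multiplicities was asked for in \cite{ARSY}.

Less is known about which other multiplicities are free. Some are obtained by small perturbations of invariant ones \cite{Y}, \cite{AY}, \cite{ARSY}, and there are further families for the symmetric and monomial groups \cite{ANN}, \cite{HMRS}, \cite{FWY} (see also \cite{Do}). Classification results have mostly concerned the braid arrangement \cite{ANN}, \cite{DFMS}, \cite{Di}.

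In this paper we remove the congruence conditions from the freeness theorem of \cite{AEFY}, and we determine how far its invariance condition is necessary. Firstly, for any complex reflection group
\begin{equation}\label{intro1}
\nu \text{ is invariant}\quad\Longrightarrow\quad \nu\text{ is free}
\end{equation}
(Theorem \ref{thmfree}). The proof uses flat sections of a Knizhnik--Zamolodchikov connection and does not depend on the classification of reflection groups.

Secondly, let $W$ be irreducible and let $\A$ be not supersolvable. This covers the groups $G(r,r,N)$ with $r\ge2$, $N\ge3$, $(r,N)\ne(2,3)$, and all exceptional groups of rank at least three. We show that for any positive multiplicity $\nu$ and any integer $t$ above an explicit bound depending only on $\A$,
\begin{equation}\label{intro2}
t\nu\text{ is free}\quad\Longleftrightarrow\quad\nu\text{ is invariant}
\end{equation}
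(Theorem \ref{thmconv}). For $D_N$, $E_6$, $E_7$, $E_8$, $G(3,3,N)$, $G_{33}$, $G_{34}$ one can take $t=2$. For these groups a positive multiplicity of the form $mn$ is therefore free precisely in the cases found in \cite{AEFY}. The counterpart of \eqref{intro2} for supersolvable arrangements is Theorem \ref{thmss}.

The proof of \eqref{intro2} rests on an obstruction to freeness which applies to any arrangement (Section \ref{obstruction}). It combines the local-global formula of Abe, Terao and Wakefield \cite{ATWake} with an extension to unstable weights of an inequality of de Borbon and Panov \cite{dBP1}, \cite{dBP2}.

In Section \ref{large} we drop the divisibility assumption. For the same groups as in \eqref{intro2} we prove that a free multiplicity with large values differs from an invariant function by a bounded amount. If $W$ is transitive on $\A$, which excludes only $F_4$ and $G_{26}$, then these multiplicities form finitely many arithmetic progressions (Theorem \ref{thmlarge}).

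\section{Preliminaries on multiarrangements and reflection groups}

Let $V\cong\C^N$ and $S=SV^*$. Let $\A$ be a central arrangement in $V$, and choose $\a_H\in V^*$ with kernel $H$ for each $H\in\A$. For a function $\nu$ on $\A$ we put $|\nu|=\sum\nu_H$ and $\|\nu\|^2=\sum\nu_H^2$, and we call $\nu$ {\it positive} if all $\nu_H>0$. The characteristic function of $\B\subseteq\A$ is denoted by $1_\B$. For a multiplicity $\nu\colon\A\to\Z_{\ge0}$ we have the graded module
$$
D(\A,\nu)=\{\theta\in S\otimes V\colon \theta(\a_H)\in\a_H^{\nu_H}S\text{ for all }H\in\A\}.
$$
If it is free, the polynomial degrees $d_1,\dots,d_N$ of a homogeneous basis are called the exponents. By Saito's criterion \cite{Sa}, \cite{Z}, $N$ elements of $D(\A,\nu)$ form a basis if and only if their determinant is a non-zero scalar multiple of $\prod\a_H^{\nu_H}$. For homogeneous elements this means that they are independent over $S$ and that their degrees add up to $|\nu|$.

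A {\it flat} is an intersection of hyperplanes of $\A$. For a flat $X$ let $\A_X$ be the set of hyperplanes containing $X$, viewed as an arrangement in $V/X$. Let $\nu_X$ be the restriction of $\nu$ to $\A_X$, and let $X^\perp\subseteq V^*$ be the annihilator of $X$. We write $L_2$ for the set of flats of codimension two. We call $X\in L_2$ {\it double} if $|\A_X|=2$, and {\it multiple} otherwise. For $X\in L_2$ the multiplicity $\nu_X$ is always free \cite{Z}, with exponents $d_X\le d'_X$, say. If $\nu$ is free, then the local-global formula of \cite{ATWake} states that
\begin{equation}\label{lg}
\sum_{i<j}d_id_j=\sum_{X\in L_2}d_Xd'_X.
\end{equation}
We will combine it with the following form of an estimate of Abe \cite{A}.

\begin{lemma}\label{ranktwo}
Let $\nu$ be a positive multiplicity and $X\in L_2$. Then either $d'_X\le\max_{H\supset X}\nu_H$, or $2d'_X\le|\nu_X|+|\A_X|-2$.
\end{lemma}
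\begin{proof}
Take a basis element $f\p_1+g\p_2$ of degree $d_X$. If $f,g$ are not proportional, then their Jacobian is non-zero, has degree $2d_X-2$, and is divisible by each $\a_H^{\nu_H-1}$. Since $d_X+d'_X=|\nu_X|$, this gives the second inequality. Otherwise the field is a polynomial times a constant vector. This polynomial is divisible by all the $\a_H^{\nu_H}$ with at most one exception, which gives the first inequality.
\end{proof}

Now let $W\subset GL(V)$ be a finite complex reflection group with arrangement $\A$. The pointwise stabiliser $W_X$ of a flat $X$ is a reflection group with arrangement $\A_X$, called a parabolic subgroup. The group $W_H$ is cyclic of order $n_H$, and we let $s_H$ be its generator with determinant $\xi_H=e^{2\pi i/n_H}$.

For a finite-dimensional $W$-module $U$ the $S^W$-module $(S\otimes U)^W$ is free of rank $\dim U$. Gutkin's theorem \cite[Chapter 10]{LT} says that the determinant of its homogeneous basis is a non-zero scalar multiple of $\prod\a_H^{e_H}$. Here $e_H=\sum_k j_k$, where $\xi_H^{j_k}$, $0\le j_k<n_H$, are the eigenvalues of $s_H$ on $U$.

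A flat $Y$ is {\it modular} if $X+Y$ is a flat for every flat $X$. An essential arrangement is {\it supersolvable} if it has a complete flag of modular flats. If $Y$ is a line, it suffices to test modularity on $X\in L_2$, because $H_1\cap\dots\cap H_k+Y=\bigcap_{i>1}(H_1\cap H_i+Y)$ when $Y\not\subset H_1$. Let $\A_{r,N}$ denote the arrangement
$$
x_i=0,\qquad x_i=\zeta x_j\qquad(1\le i<j\le N,\ \zeta^r=1).
$$
It is of type $A_N$ for $r=1$, and it belongs to the groups $G(r,p,N)$, $p<r$, for $r\ge2$. By \cite{HR1} these are the only supersolvable arrangements of irreducible reflection groups of rank $N\ge3$.

\begin{proposition}\label{modular}
If $W$ is irreducible and $\A$ has a modular line, then $\A$ is supersolvable.
\end{proposition}
\begin{proof}
The $W$-images of the line are modular and span $V$. A sum of modular flats is modular, so adding $N$ independent images one at a time gives the required flag.
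\end{proof}

\section{Flat sections and freeness results}\label{flat}

In this section $W$ is irreducible. Put $\delta=\prod\a_H$, and let $\epsilon$ be an invariant integer function with $0<\epsilon_H<n_H$. Denote by $\mathcal R(\epsilon)$ the finite set of isomorphism classes of irreducible $N$-dimensional $W$-modules on which each $s_H$ has eigenvalues $\xi_H^{\epsilon_H},1,\dots,1$. Thus $V\in\mathcal R(1)$. For $U\in\mathcal R(\epsilon)$ let $P_H$ be the projection of $U$ onto the non-trivial eigenline of $s_H$ along the fixed subspace. For any $\nu\colon\A\to\Z$ define
$$
D(U,\nu)=\{f\in S[\delta^{-1}]\otimes U\colon \a_H^{-\nu_H}P_Hf\text{ and }(1-P_H)f\text{ are regular along each }H\}.
$$
Then $D(U,0)=S\otimes U$, and $D(V,\nu)=D(\A,\nu)$ for $\nu\ge0$.

Let $\kappa\colon\A\to\Z$ be invariant. Consider the system
\begin{equation}\label{kz}
d\rho=\rho\,\omega,\qquad\omega=\sum_{H\in\A}\kappa_HP_H\frac{d\a_H}{\a_H},
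\end{equation}
for a function $\rho$ with values in $U^*$. For $X\in L_2$ the operator $\sum_{H\supset X}\kappa_HP_H$ commutes with $W_X$, hence with each $P_H$, $H\supset X$. This is the usual criterion for \eqref{kz} to be integrable (see \cite{Op}, \cite{CHL}). Also $w^*\omega=w\omega w^{-1}$ for $w\in W$.

Fix $H$ and write $s=s_H$, $\xi=\xi_H$, $P=P_H$. Take linear coordinates $(z,y)$, where $z=\a_H$ and $y=(y_2,\dots,y_N)$ is $s$-invariant, and put $z^{kP}=z^kP+1-P$.

\begin{lemma}\label{local}
Suppose that $\epsilon_H+\kappa_H\not\equiv0\bmod n_H$. Near any point $(0,y_0)$ of $H$ lying on no other hyperplane, the system \eqref{kz} has a fundamental matrix $z^{\kappa_HP}G$, where $G$ is holomorphic and invertible and $G(sx)=sG(x)s^{-1}$.
\end{lemma}
\begin{proof}
Write $\omega=(\kappa_HP/z+a)dz+\sum b_idy_i$, where $a=\sum_{j\ge0}a_j(y)z^j$ and the $b_i$ are holomorphic. Let $E_j\subseteq{\rm End}\,U$ be the $\xi^j$-eigenspace of conjugation by $s$. The equivariance of $\omega$ gives $a_j\in E_{j+1}$. The $dz$-component of the system reads
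\begin{equation}\label{ode}
z\p_zG+\kappa_H[P,G]=zGa.
\end{equation}
On the disc $y=y_0$ we look for $G=\sum G_jz^j$ with $G_0=1$ and $G_j\in E_j$. We have to solve
$$
(j+\kappa_H\ad P)\,G_j=\sum_{i<j}G_ia_{j-1-i},\qquad j\ge1,
$$
and the right-hand side lies in $E_j$ by induction. The eigenvalues of $\ad P$ are $0,\pm1$, and conjugation by $s$ acts on the corresponding eigenspaces as $1,\xi^{\pm\epsilon_H}$. A non-zero kernel of $j+\kappa_H\ad P$ in $E_j$ would require $j=\mp\kappa_H$ and $j\equiv\pm\epsilon_H$, which is excluded. So the series exists, and it converges because the singularity is regular.

We continue $G$ to a polydisc by solving $\p_{y_i}G=Gb_i$ along rays from $y_0$, with $z$ as a parameter. The result is holomorphic and invertible, and it is equivariant by uniqueness. By integrability $z^{\kappa_HP}G$ solves the whole system.
\end{proof}

The next statement is a version of the KZ twist of \cite{Op}, \cite{BC} in which the eigenvalues of the reflections are allowed to change.

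\begin{proposition}\label{twist}
Suppose that $\epsilon'_H\equiv\epsilon_H+\kappa_H\bmod n_H$ and $0<\epsilon'_H<n_H$ for all $H$. There is a bijection $\mathcal R(\epsilon)\to\mathcal R(\epsilon')$, $U\mapsto T$, with the following property. There exists a $W$-invariant element $\Theta\in S[\delta^{-1}]\otimes\Hom(U,T)$, homogeneous of degree $|\kappa|/N$ and with determinant a non-zero scalar multiple of $\prod\a_H^{\kappa_H}$, such that
\begin{equation}\label{shift}
\Theta\colon D(U,\mu)\xrightarrow{\ \sim\ }D(T,\kappa+\mu)
\end{equation}
for every function $\mu\colon\A\to\Z$, invariant or not, with $\epsilon_H-n_H\le\mu_H\le\epsilon_H$.
\end{proposition}
\begin{proof}
The fundamental group of the complement of $\A$ is generated by conjugates of small loops around the hyperplanes. By Lemma \ref{local} all solutions of \eqref{kz} are therefore single-valued. After multiplication by a power of $\delta$ they extend holomorphically outside codimension two, hence to $V$. By Schur's lemma $\sum\kappa_HP_H$ is the scalar $|\kappa|/N$, so the solutions are homogeneous of this degree. Thus they lie in $S[\delta^{-1}]\otimes U^*$.

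Let $T^*$ be the space of solutions, with the action $(w\rho)(x)=\rho(w^{-1}x)w^{-1}$. Let $\Theta(x)\colon U\to T$ be the transpose of evaluation at $x$. Then $\Theta(wx)=w\Theta(x)w^{-1}$, and $d\log\det\Theta=\tr\omega$ gives the determinant. Near a generic point of $H$ we have
\begin{equation}\label{form}
\Theta=J\,z^{\kappa_HP}G
\end{equation}
with a constant isomorphism $J\colon U\to T$. Comparing the values at $x$ and $sx$, we see that $s$ acts on $T$ as $J\xi^{\kappa_HP}sJ^{-1}$. So its eigenvalues on $T$ are $\xi^{\epsilon'_H},1,\dots,1$, and its projection is $JPJ^{-1}$.

By equivariance, $PG(1-P)$ is divisible by $z^{\epsilon_H}$ and $(1-P)GP$ is divisible by $z^{n_H-\epsilon_H}$. Hence $z^{-\mu_HP}Gz^{\mu_HP}$ is holomorphic and invertible for $\mu_H$ in the stated range. Together with \eqref{form} this shows that $\Theta$ matches the conditions along $H$ in the two modules in \eqref{shift}. Since $\Theta$ is invertible over $S[\delta^{-1}]$, we get \eqref{shift}.

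For $\mu=0$ we obtain an isomorphism $D(T,\kappa)\cong S\otimes U$ compatible with $W$. A non-trivial decomposition of $T$ would decompose $D(T,\kappa)$, and hence $U=D(T,\kappa)/S_+D(T,\kappa)$. So $T$ is irreducible. The same formula recovers $U$ from $T$, so the map $\mathcal R(\epsilon)\to\mathcal R(\epsilon')$ is injective. Using $-\kappa$ we get an injection in the other direction. As both sets are finite, these maps are bijective.
\end{proof}

Taking $\epsilon'=1$ and $T=V$, we get the following corollary.

\begin{corollary}\label{Ukappa}
Let $\kappa$ be an invariant multiplicity with $\kappa_H\not\equiv1\bmod n_H$ for all $H$. Then $\kappa$ is free and all its exponents equal $|\kappa|/N$. The component $U_\kappa$ of $D(\A,\kappa)$ of this degree is an irreducible $W$-module, on which $s_H$ has eigenvalues $\xi_H^{1-\kappa_H},1,\dots,1$.
\end{corollary}

We deal with the remaining residue by passing to a normal reflection subgroup, as is done for real groups in \cite{ATWaka}.

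\begin{theorem}\label{thmfree}
Every invariant multiplicity $\nu$ is free. More precisely, let $\mathcal C$ be the set of hyperplanes with $\nu_H\equiv1\bmod n_H$, let $W_{\mathcal C}$ be generated by the $s_H$, $H\in\mathcal C$, and put $\kappa=\nu-1_{\mathcal C}$. Then the exponents are
$$
\frac{|\kappa|}{N}+b_i,\qquad i=1,\dots,N,
$$
where the $b_i$ are the degrees of a homogeneous basis of $(S\otimes U_\kappa)^{W_{\mathcal C}}$ over $S^{W_{\mathcal C}}$.
\end{theorem}
\begin{proof}
Corollary \ref{Ukappa} applies to $\kappa$, and $\epsilon_H=1$ for $H\in\mathcal C$. The group $W_{\mathcal C}$ has no reflecting hyperplanes outside $\mathcal C$. Indeed, the polynomial $\prod_{H\notin\mathcal C}\a_H$ is fixed by $s_H$ for $H\in\mathcal C$, but by no reflection whose hyperplane is outside $\mathcal C$.

Let $f_1,\dots,f_N$ be the basis in the statement. For $H\in\mathcal C$ the relation $f_i(s_Hx)=s_Hf_i(x)$ shows that $\a_H$ divides $P_Hf_i$. So $f_i\in D(U_\kappa,1_{\mathcal C})$, and $\Theta f_i\in D(\A,\nu)$ by \eqref{shift}. By Gutkin's theorem $\det(f_1,\dots,f_N)$ is a non-zero multiple of $\prod_{H\in\mathcal C}\a_H$. Hence the fields $\Theta f_i$ satisfy Saito's criterion.
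\end{proof}

The implication \eqref{intro1} for reducible groups follows by taking products.

The two cases in \cite{AEFY} are $\nu\equiv0$ and $\nu\equiv1$ modulo $n$. In view of \cite{ATWaka}, \cite[Theorem 4.1]{HMRS} and \cite{AEFY}, the new free multiarrangements in Theorem \ref{thmfree} belong to $G_{25}$, $G_{26}$ and $G_{32}$. For well-generated $W$ and $\kappa=mn$ with $m$ constant, isomorphisms of the form \eqref{shift} go back to \cite{Y}, \cite{AY}, \cite{HMRS}, \cite{ARSY}.

\begin{example}
For a constant $\nu\equiv2\bmod3$ the exponents are $(4\nu,4\nu,4\nu)$ for $G_{25}$ and $(10\nu,10\nu,10\nu,10\nu)$ for $G_{32}$.

Let $W=G_{26}$. Let $\nu=a$ on the nine hyperplanes with $n_H=2$, which generate $G(3,3,3)$, and $\nu=b$ on the twelve with $n_H=3$, which generate $G_{25}$. Each set $\mathcal R(\epsilon)$ has one element, since the diagram of $W$ is a path and the braid relations of lengths $3$ and $4$ determine the traces of products of adjacent projections. So $U_\kappa=V^*$ if $b\equiv2\bmod 3$, and $U_\kappa=V$ otherwise. The exponents are obtained by adding $3a+4b$ to the following triples.
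\[
\begin{array}{c||c|c|c}
\hline
 & b\equiv0 & b\equiv1 & b\equiv2\\
\hline
a\text{ even} & (0,0,0) & (-3,0,3) & (0,0,0)\\
\hline
a\text{ odd} & (-2,1,1) & (-6,0,6) & (-1,-1,2)\\
\hline
\end{array}
\]
For $\nu=n-1$ the three groups give $(8,8,8)$, $(20,20,20,20)$ and $(10,10,13)$, in agreement with the computations in \cite{HR2}.
\end{example}

\section{A quadratic obstruction and Dunkl weights}\label{obstruction}

In this section $\A$ is any essential arrangement with $N\ge2$. For $\nu\in\R_{\ge0}^{\A}$ and a subspace $F\subseteq V^*$ put $\nu[F]=\sum_{\a_H\in F}\nu_H$. Let $\pi$ be the least concave function on $[0,N]$ such that $\pi(\dim F)\ge\nu[F]$ for all $F$, and define
$$
\Lambda(\nu)=\sum_{i=1}^N(\pi(i)-\pi(i-1))^2.
$$
Applied to $\A_X$, $X\in L_2$, this definition gives
$$
\Lambda(\nu_X)=\tau_X^2+(|\nu_X|-\tau_X)^2,\qquad\tau_X=\max\Big(\tfrac12|\nu_X|,\ \max_{H\supset X}\nu_H\Big).
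$$
Our obstruction is the function
$$
\Psi(\nu)=\Lambda(\nu)-\|\nu\|^2-\sum_{X\in L_2}\big(\Lambda(\nu_X)-\|\nu_X\|^2\big).
$$
Each $\pi(i)$ is a maximum of finitely many linear functions of $\nu$. Hence $\Psi$ is continuous, and $\R_{\ge0}^{\A}$ is a finite union of polyhedral cones on each of which $\Psi$ is a quadratic form. Put
$$
B=\frac12\sum_{X\in L_2}(|\A_X|-2)^2.
$$

\begin{proposition}\label{upper}
If a positive multiplicity $\nu$ is free, then $\Psi(\nu)\le B$. If in addition all $\nu_H$ are even and $|\A_X|\le3$ for all $X\in L_2$, then $\Psi(\nu)\le0$.
\end{proposition}
\begin{proof}
Let $\theta_1,\dots,\theta_N$ be a homogeneous basis with degrees $d_1\ge\dots\ge d_N$. If $\beta_1,\dots,\beta_k$ is a basis of $F\subseteq V^*$, then some $k\times k$ minor of $(\theta_i(\beta_j))$ is non-zero. It is divisible by $\a_H^{\nu_H}$ for all $\a_H\in F$, so $d_1+\dots+d_k\ge\nu[F]$. Thus $(d_i)$ majorises the sequence of slopes of $\pi$, and $\sum d_i^2\ge\Lambda(\nu)$.

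Two distinct hyperplanes contain exactly one $X\in L_2$, so \eqref{lg} can be rewritten as
$$
\sum_id_i^2-\|\nu\|^2=\sum_{X\in L_2}\big(d_X^2+d_X'^2-\|\nu_X\|^2\big).
$$
It follows that
$$
\Psi(\nu)\le\sum_{X}\big(d_X^2+d_X'^2-\Lambda(\nu_X)\big)=\frac12\sum_X\big((2d'_X-|\nu_X|)^2-(2\tau_X-|\nu_X|)^2\big).
$$
By Lemma \ref{ranktwo} the last summand is at most $(|\A_X|-2)^2$. Under the additional assumptions the lemma and parity give $d'_X\le\tau_X$, so the summand is at most $0$.
\end{proof}

Formula \eqref{lg} was used in a similar way for the braid arrangement in \cite{Di}. To bound $\Psi$ from below we need a standard case of the Kempf--Ness theorem.

\begin{lemma}\label{balance}
Let non-zero vectors $v_i$ in a space $E$ have positive weights $\nu_i$ with sum $c\dim E$. Suppose that every proper non-zero subspace $E'$ contains total weight less than $c\dim E'$. Then $E$ has a Hermitian inner product for which the orthogonal projections $Q_i$ onto $\C v_i$ satisfy $\sum\nu_iQ_i=c\,{\rm Id}$.
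\end{lemma}
\begin{proof}
The required equation describes the critical points of $\varphi(h)=\sum\nu_i\log h(v_i,v_i)$ on the set of inner products $h$ of determinant $1$. So it suffices to show that $\varphi$ attains a minimum.

Consider a sequence of forms leaving all compact sets. Write them as $h=\sum_{j=1}^le^{u_j}|\eta_j|^2$, where $u_1\le\dots\le u_l$, $\sum u_j=0$, and $\eta_1,\dots,\eta_l$ are unitary coordinates for a fixed inner product. Then $u_l-u_1\to\infty$, and after passing to a subsequence the $\eta_j$ converge. Let $w_j$ be the weight of the common kernel of the limits of $\eta_{j+1},\dots,\eta_l$. Then
$$
\varphi(h)+O(1)\ge\sum_j(w_j-w_{j-1})u_j=\sum_{j<l}(cj-w_j)(u_{j+1}-u_j)\longrightarrow\infty.\qedhere
$$
\end{proof}

Following \cite{CHL}, we call a positive $\nu\in\R^\A$ a {\it Dunkl weight} if $V^*$ has a Hermitian inner product with two properties. For every double flat the two forms $\a_H$ are orthogonal. For every multiple flat $X$ the operator $\sum_{H\supset X}\nu_HQ_H$ is scalar on $X^\perp$, where $Q_H$ is the orthogonal projection onto $\C\a_H$.

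We call a one-dimensional flat $Y$ {\it dominant} for $\nu$ if it is modular and
$$
2\nu_{X+Y}\ge|\nu_X|\qquad\text{for every multiple flat }X\not\supset Y.
$$
Here $\nu_{X+Y}$ is the value of $\nu$ on the hyperplane $X+Y\in\A$.

\begin{proposition}\label{lower}
We have $\Psi\ge0$ on $\R_{\ge0}^\A$. Suppose that $\A$ is irreducible, $N\ge3$, $\nu$ is positive and $\Psi(\nu)=0$. Then either $\nu$ is a Dunkl weight, or there is a dominant line $Y$ such that $\Psi(\nu_Y)=0$.
\end{proposition}
\begin{proof}
By continuity we may assume that $\nu$ is positive. Construct a chain $0=F_0\subset F_1\subset\dots\subset F_k=V^*$ by choosing $F_j\supsetneq F_{j-1}$ to maximise
$$
c_j=\frac{\nu[F_j]-\nu[F_{j-1}]}{\dim F_j-\dim F_{j-1}},
$$
and to have the least dimension among the maximisers. Then $c_1\ge\dots\ge c_k>0$, and each $F_j$ is spanned by forms $\a_H$. Put $E_j=F_j/F_{j-1}$. We say that $H$ has level $j$ if $\a_H\in F_j\setminus F_{j-1}$, and we then write $\bar\a_H$ for the image of $\a_H$ in $E_j$.

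The vectors $\bar\a_H$ of level $j$ satisfy the assumption of Lemma \ref{balance} with $c=c_j$. In particular, for any subspace $F$ we have $\nu[F]\le\sum c_j\dim{\rm gr}_jF$, where ${\rm gr}_jF$ is the image of $F\cap F_j$ in $E_j$. So the slopes of $\pi$ are the $c_j$, each taken $\dim E_j$ times.

Form the orthogonal sum of the spaces $E_j$ with the inner products from Lemma \ref{balance}, and let $Q_H$ be the orthogonal projection onto $\C\bar\a_H$. Put $A=\sum\nu_HQ_H$ and $A_X=\sum_{H\supset X}\nu_HQ_H$. Then $\tr A^2=\Lambda(\nu)$. Grouping the terms $\tr Q_HQ_{H'}$ according to $H\cap H'$, we get
\begin{equation}\label{trace}
\Psi(\nu)=\sum_{X\in L_2}\big(\tr A_X^2-\Lambda(\nu_X)\big).
\end{equation}
The operator $A_X$ is positive semidefinite, has trace $|\nu_X|$, and its image lies in the plane $\bigoplus_j{\rm gr}_jX^\perp$. Its largest eigenvalue is at least $\tau_X$. Hence every term in \eqref{trace} is non-negative, and it vanishes exactly when this eigenvalue equals $\tau_X$.

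Now let $\Psi(\nu)=0$. For $X\in L_2$ let $j$ be minimal with $X^\perp\subseteq F_j$. There are two cases.

(a) The plane $X^\perp$ embeds in $E_j$, so the lines $\C\bar\a_H$, $H\supset X$, are distinct. If the largest eigenvalue is $|\nu_X|/2$, then $A_X$ is scalar on the plane. If it is $\nu_H$, then all the other lines are orthogonal to $\bar\a_H$, so $X$ is double. Thus $A_X$ is scalar on the plane for multiple $X$, and the two lines are orthogonal for double $X$. In either case every $\bar\a_H$, $H\supset X$, is an eigenvector of $A_X$.

(b) The plane $X^\perp$ meets $F_{j-1}$ in a line. Then at most one hyperplane $H_X\supset X$ has level less than $j$, and all the others have the same projection $Q_H$. Let $\sigma$ be the total weight of these others, so that $A_X$ has eigenvalues $\sigma$ and $|\nu_X|-\sigma$. If $\sigma\le|\nu_X|/2$, then $H_X$ exists and $2\nu_{H_X}\ge|\nu_X|$. Otherwise $\sigma=\tau_X=\max\nu_H$, so only one hyperplane through $X$ has level $j$. Then $H_X$ exists and $X$ is double.

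If $k=1$, only case (a) occurs and $\nu$ is a Dunkl weight. Let $k\ge2$. We claim that $\dim E_k=1$. Suppose not. Let $\B$ be the set of hyperplanes of level $k$, and define a linear map $R\colon E_k\to V^*$ by
$$
R(\eta)=\sum_{H\in\B}\nu_H\frac{\langle\eta,\bar\a_H\rangle}{\langle\bar\a_H,\bar\a_H\rangle}\,\a_H.
$$
The image of $R(\eta)$ in $E_k$ is $c_k\eta$, so $R(E_k)$ is a complement to $F_{k-1}$.

Let $\eta$ be one of the vectors $\bar\a_H$, $H\in\B$. Let $\B'\subseteq\B$ consist of the hyperplanes with $\bar\a_{H'}\in\C\eta$, and scale their forms so that $\bar\a_{H'}=\eta$. For any $H\in\B'$ the set $\B\setminus\B'$ is a disjoint union of sets $\A_X\setminus\{H\}$, with $X\subset H$ as in case (a). Each of them contributes to $R(\eta)$ an element of $X^\perp$ whose image $(A_X-\nu_HQ_H)\eta$ is proportional to $\eta$. This element is therefore proportional to $\a_H$. Comparing images in $E_k$, we obtain
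$$
R(\eta)=\sum_{H'\in\B'}\nu_{H'}\a_{H'}+\gamma\,\a_H,\qquad\gamma=c_k-\sum_{H'\in\B'}\nu_{H'}.
$$
Here $\gamma>0$, because $\C\eta$ is a proper subspace of $E_k$. Since this formula holds for every $H\in\B'$, we get $\B'=\{H\}$ and $R(\eta)=c_k\a_H$. So the forms of level $k$ lie in $R(E_k)$ and all the other forms lie in $F_{k-1}$. This contradicts the irreducibility of $\A$.

Thus $F_{k-1}=Y^\perp$ for a one-dimensional flat $Y$. Every $X\in L_2$ not containing $Y$ falls under case (b) with $H_X=X+Y$, so $Y$ is dominant. Finally, the chain $F_1\subset\dots\subset F_{k-1}$ serves for $\A_Y$, and \eqref{trace} gives $\Psi(\nu_Y)=0$.
\end{proof}

If $k=1$ and $\tau_X=|\nu_X|/2$ for all multiple flats, then $\Psi$ is a negative multiple of the Hirzebruch quadratic form of \cite{dBP1}. The sign of that form, its relation to Dunkl weights, and the use of Lemma \ref{balance} for this purpose are due to de Borbon and Panov \cite{dBP1}, \cite{dBP2}.

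We also need an error bound of the kind studied in \cite{LS}.

\begin{lemma}\label{error}
Let $q$ be a quadratic form which is non-negative on a polyhedral cone $K$. There is a constant $c$ such that $\dist(x,K\cap q^{-1}(0))\le c\sqrt{q(x)}$ for all $x\in K$.
\end{lemma}
\begin{proof}
We use induction on $\dim K$. If $q$ is positive semidefinite on the span of $K$, with radical $E_0$, then $\dist(x,E_0)\le c_1\sqrt{q(x)}$. Hoffman's bound \cite{Ho} gives $\dist(x,K\cap E_0)\le c_2\dist(x,E_0)$ for $x\in K$, and we are done.

Otherwise choose $v$ in the span with $q(v)=-1$. For $x$ in the relative interior of $K$, the line $x+\R v$ meets $K$ in a segment whose ends $x-av$, $x+bv$ lie on proper faces, where $a,b>0$. We have
$$
q(x)=\frac{b\,q(x-av)+a\,q(x+bv)}{a+b}+ab.
$$
If $a\le b$, say, then $a^2\le q(x)$ and $q(x-av)\le2q(x)$. It remains to apply the induction hypothesis to the proper faces.
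\end{proof}

Let us call a positive integer $t$ {\it admissible} for $\A$ if $t^2>N!\,B$, or if $t$ is even and $|\A_X|\le3$ for all $X\in L_2$.

\begin{theorem}\label{thmgen}
Let $\nu$ be a positive multiplicity on an essential arrangement $\A$.
\begin{itemize}
\item[(1)] If $t\nu$ is free for an admissible $t$, then $\Psi(\nu)=0$.
\item[(2)] If $\nu$ is free, then $\Psi$ has a zero $\nu^0\in\R^\A_{\ge0}$ with $|\nu_H-\nu^0_H|\le C_0$ for all $H$, where $C_0$ depends only on $\A$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\Psi(t\nu)=t^2\Psi(\nu)$. The formula $\Lambda(\nu)=\sum c_j^2\dim E_j$ shows that $N!\,\Psi(\nu)$ is an integer. So (1) follows from Propositions \ref{upper} and \ref{lower}. For (2) we apply Lemma \ref{error} to each of the finitely many cones on which $\Psi$ is quadratic, and use $\Psi(\nu)\le B$.
\end{proof}

\section{Necessity of invariance}\label{necessity}

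We now determine the positive zeros of $\Psi$ for reflection arrangements. Note that a Dunkl weight on $\A$ restricts to a Dunkl weight on each $\A_Y$. We write $H\sim H'$ if $H\cap H'$ is a double flat.

\begin{lemma}\label{linear}
Let $\nu$ be a Dunkl weight. Then $2\nu_H<|\nu_X|$ for every multiple flat $X\subset H$. If $\A$ is irreducible of rank three, then
\begin{equation}\label{lin}
(\sigma_H-1)\nu_H+\sum_{H'\sim H}\nu_{H'}=\frac{|\nu|}{3}
\end{equation}
for all $H$, where $\sigma_H$ is the number of multiple flats in $H$.
\end{lemma}
\begin{proof}
For a multiple flat we have $|\nu_X|/2=\tr A_XQ_H>\nu_H$, since at most one form in $X^\perp$ is orthogonal to $\a_H$, up to scaling. Further, $\a_H$ is an eigenvector of $\sum\nu_{H'}Q_{H'}$ with eigenvalue $\nu_H+\sum_X(|\nu_X|/2-\nu_H)$, where $X$ runs over the multiple flats in $H$. By irreducibility these eigenvalues all coincide, so they equal $|\nu|/3$. Substituting $\sum_X(|\nu_X|-\nu_H)=|\nu|-\nu_H-\sum_{H'\sim H}\nu_{H'}$, we get \eqref{lin}.
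\end{proof}

We call a positive function on $\A_{r,N}$ a {\it Lauricella weight} if it has the form
\begin{equation}\label{laur}
\nu(x_i=\zeta x_j)=a_i+a_j,\qquad\nu(x_i=0)=ra_i+b,
\end{equation}
where all $a_i>0$, $b\in\R$, and $b>0$ in the case $r=1$.

\begin{lemma}\label{dunklmon}
Every Dunkl weight on $\A_{r,N}$, $N\ge3$, is a Lauricella weight.
\end{lemma}
\begin{proof}
Put $\nu_i=\nu(x_i=0)$, and localise at $x_i=x_j=x_k=0$. There the hyperplane $x_i=\zeta x_j$ contains $r+1$ multiple flats and forms a double flat only with $x_k=0$. By \eqref{lin} its weight $\nu_{ij}$ does not depend on $\zeta$, and $r\nu_{ij}+\nu_k$ is symmetric in $i,j,k$. Hence $r\nu_{ij}-\nu_i-\nu_j$ is a constant $-2b$, and \eqref{laur} holds with $a_i=(\nu_i-b)/r$. The inequalities follow from the first claim of Lemma \ref{linear}, applied to the flats $x_i=x_j=x_k$ and, for $r=1$, to $x_i=x_j=0$.
\end{proof}

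For real groups the classification of Dunkl weights is contained in \cite[Section 2]{CHL}. In the following proof we use the tables of flats and parabolic subgroups in \cite[Appendix C]{OT}.

\begin{proposition}\label{zeros}
Let $W$ be irreducible and let $\A$ be not supersolvable. Then every positive zero $\nu$ of $\Psi$ is $W$-invariant.
\end{proposition}
\begin{proof}
By Propositions \ref{modular} and \ref{lower}, $\nu$ is a Dunkl weight. We first consider rank three, and put $c=|\nu|/3$.

For $G(r,r,3)$ with $r\ge3$, $G_{24}$ and $G_{27}$ there are no double flats, and $\sigma_H$ is constant. So $\nu$ is constant by \eqref{lin}.

For $H_3$ and $G_{25}$ the graph $\sim$ is a disjoint union of triangles, and $\sigma_H$ equals $4$ and $3$, respectively. By \eqref{lin} the function $\nu$ is constant on each triangle, and then $(\sigma_H+1)\nu_H=c$.

For $G_{26}$ the graph $\sim$ is the incidence graph of the nine points $p$ and the twelve lines $l$ of the affine plane over $\mathbb F_3$. These are the two orbits, with $\sigma_p=4$ and $\sigma_l=5$. The equations are
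$$
3\nu_p+\sum_{l\ni p}\nu_l=c,\qquad4\nu_l+\sum_{p\in l}\nu_p=c.
$$
Summing the second over $l\ni p$ and using the first, we get $9\nu_p=\sum_{p'}\nu_{p'}$. So $\nu$ is constant on the points, and hence on the lines.

Now let $N\ge4$. It suffices to show that $\nu_X$ is $W_X$-invariant for every $X\in L_2$, since $s_H\in W_{H\cap H'}$. For double flats this is automatic, so let $X$ be multiple.

For $G(r,r,N)$ with $r\ge3$, $H_4$, $G_{29}$, $G_{32}$, $G_{33}$, $G_{34}$, the group $W_X$ lies in a parabolic subgroup of type $G(r,r,3)$, $H_3$, $G(4,4,3)$, $G_{25}$, $G(3,3,3)$, $G(3,3,3)$, respectively. These have been dealt with.

For $D_N$, $E_6$, $E_7$, $E_8$ the group $W_X$ lies in a parabolic subgroup of type $D_4$, so we may assume that $W=D_4$. Equation \eqref{lin} at the flats $x_i=x_j=x_k=0$ shows that the six sums $\nu(x_i=x_j)+\nu(x_i=-x_j)$ coincide, so they equal $|\nu|/6$. By triality every pair of orthogonal hyperplanes has total weight $|\nu|/6$. Each hyperplane belongs to a triple of mutually orthogonal ones, so $\nu_H=|\nu|/12$.

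For $F_4$, a subgroup $W_X$ of type $B_2$ lies in parabolic subgroups of types $B_3$ and $C_3$. By Lemma \ref{dunklmon} its two long roots have equal weights, and so do its two short roots. Hence in every $B_3$ or $C_3$ the three coordinate hyperplanes have equal weights. By \eqref{laur} so do the other six. This covers the flats of type $A_2$ as well.

The arrangement of $G_{31}$ consists of $\A_{4,4}$ and the hyperplanes $x_1+i^ax_2+i^bx_3+i^cx_4=0$ with $a+b+c$ even \cite{LT}. Every multiple flat is either of type $A_2$ or conjugate to $X=\{x_1=x_2=0\}$. The localisation at $X\cap\{x_3=0\}$ is $\A_{4,3}$, so the forms $x_1\pm x_2$, $x_1\pm ix_2$ have equal weights. The localisation at $X\cap\{x_3+x_4=0\}$ is $\A_{4,3}$ in the coordinates $x_1+x_2$, $x_1-x_2$, $x_3+x_4$, so the forms $x_1$, $x_2$, $x_1\pm ix_2$ have equal weights. Thus $\nu$ is constant on $\A_X$ and on each of its conjugates. It is then constant on every localisation $\A_{4,3}$, and every flat of type $A_2$ occurs in one of these.
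\end{proof}

Theorems \ref{thmfree}, \ref{thmgen} and Proposition \ref{zeros} together give the following statement.

\begin{theorem}\label{thmconv}
Let $W$ be irreducible and let $\A$ be not supersolvable. Let $\nu$ be a positive multiplicity, and let $t$ be an integer with
$$
t^2>\frac{N!}{2}\sum_{X\in L_2}(|\A_X|-2)^2,\qquad t>0.
$$
Then $t\nu$ is free if and only if $\nu$ is $W$-invariant. For $D_N$ $(N\ge4)$, $E_6$, $E_7$, $E_8$, $G(3,3,N)$ $(N\ge3)$, $G_{33}$ and $G_{34}$, a positive multiplicity with even values is free if and only if it is constant.
\end{theorem}

\begin{remark}\label{needed}
Positivity is needed, since a reflection subgroup gives a free subarrangement. The factor $t$ is needed too. Indeed, $D(\A,1)=S\theta_E\oplus D_H$, where $\theta_E$ is the Euler field and $D_H$ consists of the elements annihilating $\a_H$. Hence $D(\A,1+k1_{\{H\}})=S\a_H^k\theta_E\oplus D_H$ is free for every $k\ge0$.
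\end{remark}

\subsection{Supersolvable arrangements}

For $\A_{r,N}$ both alternatives in Proposition \ref{lower} occur, and we show that both lead to free multiplicities. The first proposition adapts the integral formulas of Feigin, Wang and Yoshinaga \cite{FWY} to unequal parameters $a_i$. For $r=1$ the freeness is known from \cite{ANN}, and for equal $a_i$ from \cite{HMRS}.

\begin{proposition}\label{laurfree}
Every integer-valued Lauricella weight on $\A_{r,N}$, $N\ge3$, is free.
\end{proposition}
\begin{proof}
The $a_i$ are either all integers or all halves of odd integers. Put $m_i=\lfloor a_i\rfloor$, and write $\nu(x_i=0)=r(m_i+k)+e+1$ with $k\in\Z$ and $0\le e<r$. Then $m_i+k\ge0$, and $k\ge0$ if $r=1$. Put $\lambda(u)=u^{rk}\prod_j(u^r-x_j^r)^{m_j}$.

For $g\in S[u^{\pm r}]$, polynomial in $u$ if $r=1$, let $I_g(u)$ be its termwise primitive, and put $\eta[g]=\sum I_g(x_i)\p_i$. Since $I_g(\zeta u)=\zeta I_g(u)$, we have
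$$
\eta[g](x_i-\zeta x_j)=\int_{\zeta x_j}^{x_i}g\,du.
$$
This vanishes to order at least $l+l'+1$ along $x_i=\zeta x_j$ if $(u-x_i)^l(u-\zeta x_j)^{l'}$ divides $g$. Also $x_i^{l+1}$ divides $I_g(x_i)$ if all monomials of $g$ have degree at least $l$ in $(u,x_i)$. It follows that $D(\A_{r,N},\nu)$ contains the fields
$$
(x_1\cdots x_N)^e\eta[\lambda],\quad\eta[u^r\lambda],\ \dots,\ \eta[u^{r(N-1)}\lambda]\qquad\text{if }a_i=m_i+\tfrac12,
$$
and the fields
$$
x_i^e\,\eta\big[u^r\lambda/(u^r-x_i^r)\big],\quad i=1,\dots,N,\qquad\text{if }a_i=m_i.
$$
In both cases the degrees add up to $|\nu|$.

A linear relation between these fields would give a non-zero combination $g$ of the integrands, with coefficients in $S$, such that $I_g(x_i)=0$ for all $i$. Then $I_g$ vanishes at $u=x_i$ to order at least $m_i+1$ in the first case, and at least $m_i$ in the second. But $I_g$ is a power of $u$ times a polynomial in $u^r$, of degree less than $\sum(m_i+1)$ and $\sum m_i$, respectively. This is a contradiction, so Saito's criterion applies.
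\end{proof}

The second proposition is a one-step version of the freeness criterion for supersolvable multiarrangements in \cite{ATWeuler} (cf.\ the free vertices of \cite{DFMS}).

\begin{proposition}\label{extend}
If a line $Y$ is dominant for a positive multiplicity $\nu$ and $\nu_Y$ is free, then $\nu$ is free.
\end{proposition}
\begin{proof}
Choose coordinates $(x,z)$ with $Y=\{x=0\}$. Write $\a_H=z-\beta_H(x)$ for $H\notin\A_Y$, and put $f=\prod_{H\notin\A_Y}\a_H^{\nu_H}$. Let $e_H\in\C(x)[z]$ be the polynomial of degree less than $\deg f$ which is congruent to $1$ modulo $\a_H^{\nu_H}$ and to $0$ modulo $f_H=f/\a_H^{\nu_H}$. It equals $f_H$ times the Taylor polynomial of $1/f_H$ of degree $\nu_H-1$ at $z=\beta_H$. For $\theta\in D(\A_Y,\nu_Y)$ put $g=\sum\theta(\beta_H)e_H$. We claim that $g$ is a polynomial.

Poles can occur only along hyperplanes $H_0=\{\beta_H=\beta_{H'}\}$, and these belong to $\A_Y$ by modularity. Fix $H_0$, and group the hyperplanes $H\notin\A_Y$ according to the flat $X=H\cap H_0$. The sum of the $e_H$ over one group is regular along $H_0$, because the resultant of the corresponding factor of $f$ and its cofactor is not divisible by $\a_{H_0}$. If the group has more than one element, then $X$ is multiple, and each of its $e_H$ has a pole of order less than $|\nu_X|-\nu_{H_0}\le\nu_{H_0}$. Within the group the polynomials $\theta(\beta_H)$ are congruent modulo $\a_{H_0}^{\nu_{H_0}}$. This proves the claim.

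Thus $\theta+g\p_z\in D(\A,\nu)$. Such lifts of a basis of $D(\A_Y,\nu_Y)$, together with $f\p_z$, satisfy Saito's criterion.
\end{proof}

\begin{theorem}\label{thmss}
Let $\nu$ be a positive multiplicity on $\A_{r,N}$, $N\ge3$, and let $t$ be admissible (for $r=1$ one can take $t=2$). Then $t\nu$ is free if and only if a sequence of localisations at dominant lines, possibly empty, leads from $\nu$ either to a multiplicity of rank two or to a Lauricella weight on $\A_{r,k}$, $k\ge3$. In this case $\nu$ and all its multiples are free.
\end{theorem}
\begin{proof}
The condition is unchanged by scaling $\nu$, so Propositions \ref{laurfree} and \ref{extend} show that it implies the freeness of all multiples.

For the converse, we check that $\A_Y\cong\A_{r,N-1}$ for every modular line $Y=\C y$. Every double flat lies in a hyperplane containing $y$. Let $r\ge2$, and suppose that $y$ has two non-zero coordinates, say $y_1$ and $y_2$. Then the double flat formed by $x_1=0$ and $x_2=\zeta x_3$, with a suitable $\zeta$, violates this condition. So $Y$ is a coordinate axis. For $r=1$ the line corresponds to a partition of $N+1$ points into two blocks. One block must be a single point, since otherwise two disjoint pairs joining the blocks violate the condition.

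If $t\nu$ is free, then $\Psi(\nu)=0$ by Theorem \ref{thmgen}. The statement now follows by induction on $N$ from Proposition \ref{lower} and Lemma \ref{dunklmon}.
\end{proof}

\section{Multiplicities with large values}\label{large}

Let $W$ be irreducible with $l$ orbits on $\A$, so that invariant functions are points of $\C^l$. By \cite[Section 3]{AEFY}, for an invariant multiplicity $m$ the module $U_{mn}$ of Corollary \ref{Ukappa} is the KZ twist ${\rm kz}_{-m}(V)$. These twists are permutations of the irreducible representations, and they satisfy ${\rm kz}_m\circ{\rm kz}_{m'}={\rm kz}_{m+m'}$ \cite{BC}. Hence there is an integer $p\ge1$ such that
$$
U_{pmn}\cong V\qquad\text{for all invariant multiplicities }m.
$$
If $W$ is well-generated and $l=1$, one can take $p=1$. Indeed, in that case a basis of $D(\A,mn)$ is formed by the partial derivatives of an invariant vector field \cite{HMRS}.

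\begin{proposition}\label{constr}
For every multiplicity $\mu$ there is a constructible set $Z_\mu\subseteq\C^l$ such that, for invariant multiplicities $m$, the multiplicity $\mu+pmn$ is free if and only if $m\in Z_\mu$.
\end{proposition}
\begin{proof}
Put $\kappa=pmn$, and let $\Theta\colon S\otimes V\to D(\A,\kappa)$ be the isomorphism \eqref{shift}. By \eqref{form} we have $\Theta f\in D(\A,\kappa+\mu)$ if and only if $z^{\mu_H}$ divides $PGf$ near a generic point of each $H$. The matrix $G(0,y)$ commutes with $P$, so we can replace $PG$ by
$$
M=PG(0,y)^{-1}G=\sum_jM_j(y)z^j.
$$
Equation \eqref{ode} gives
$$
M_0=P,\qquad M_j\big(j+\kappa_H(1-P)\big)=\sum_{i<j}M_ia_{j-1-i}.
$$
Here $a_i$ is linear in $\kappa$ and homogeneous of degree $-i-1$ in $y$, with denominator dividing $\prod_{H'\ne H}\a_{H'}(0,y)^{i+1}$. Multiply $\a_H\circ\sum_{j<\mu_H}M_jz^j$ by
$$
\prod_{0<j<\mu_H}(j+\kappa_H)\prod_{H'\ne H}\a_{H'}(0,y)^{\mu_H},
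$$
which is non-zero and coprime to $\a_H$ when $m\ge0$. The result is a homogeneous element $\ell_H\in S\otimes V^*$ which depends polynomially on $m$. We conclude that, up to a shift of degree, $D(\A,\kappa+\mu)$ is the kernel $K_m$ of
$$
\ell=(\ell_H)\colon S\otimes V\to\bigoplus_HS/\a_H^{\mu_H}S.
$$

The graded module $K_m$ is defined for all $m\in\C^l$ and has rank $N$. It is free if and only if $\dim K_m/S_+K_m=N$. Let $Z_\mu$ be the set where this holds.

Let $Z\subseteq\C^l$ be an irreducible closed subvariety, and consider $\ell$ over $\C[Z]\otimes S$, with kernel $K$. By generic flatness the cokernel is flat over a dense open subset of $Z$. The target is flat, so over this subset the image is flat and the fibre of $K$ at $m$ is $K_m$. Then $K_m/S_+K_m$ is the fibre of the finitely generated $\C[Z]$-module $K/S_+K$. So its dimension is constant on a dense open subset of $Z$. By Noetherian induction $Z_\mu$ is constructible.
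\end{proof}

\begin{theorem}\label{thmlarge}
Let $W$ be irreducible and let $\A$ be not supersolvable. There are a constant $C$ and a finite set $\mathcal M$ of multiplicities such that the following holds for every multiplicity $\nu$ with $\min_H\nu_H>C$.
\begin{itemize}
\item[(1)] If $\nu$ is free, then $|\nu_H-\nu_{wH}|\le C$ for all $H\in\A$ and $w\in W$.
\item[(2)] $\nu$ is free if and only if $\nu=\mu+pmn$ for some $\mu\in\mathcal M$ and some invariant multiplicity $m\in Z_\mu$.
\item[(3)] If $W$ is not $F_4$ or $G_{26}$, then $\nu$ is free if and only if $\nu=\mu+kpn$ for some $\mu\in\mathcal M$ and some integer $k\ge0$. Here one can take $p=1$ unless $W=G_{31}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\nu$ be free with $\min\nu_H>C_0$. The zero $\nu^0$ from Theorem \ref{thmgen} is then positive, so it is invariant by Proposition \ref{zeros}. Hence $|\nu_H-\nu_{wH}|\le2C_0$, which proves (1).

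Write $\nu=\mu+pmn$ with $\mu\ge0$ and with the invariant multiplicity $m$ as large as possible. Then all values of $\mu$ are at most $2C_0+p\max n_H$. Let $\mathcal M$ consist of all multiplicities with this bound. Then (2) follows from Proposition \ref{constr}.

For the groups in (3) we have $l=1$, so each $Z_\mu$ is finite or has finite complement. Remove from $\mathcal M$ those $\mu$ for which $Z_\mu$ is finite. Then enlarge $C$ so that the condition $\min\nu_H>C$ excludes the finitely many exceptional values of $m$. This gives (3), and (2) remains valid. All these groups except $G_{31}$ are well-generated.
\end{proof}

By Remark \ref{needed}, the lower bound on the values of $\nu$ cannot be omitted from (1). The bound in (1) cannot be replaced by $0$ either. Indeed, \eqref{shift} shows that $pmn+1_\B$ is free if and only if the subarrangement $\B\subseteq\A$ is free.

\section{Concluding Remarks}

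Our results stop short of a list of all free multiplicities. We have not determined the finite sets $\mathcal M$, which by the last observation record at least all free subarrangements of $\A$. Positive multiplicities with some small values and no admissible common divisor are constrained here only by Theorem \ref{thmgen}.

We also do not know the best bound for $t$ in Theorem \ref{thmconv}. In particular, it would be interesting to decide whether, for every irreducible $W$ with non-supersolvable arrangement, the freeness of a positive multiplicity $mn$ forces $m$ to be invariant. We have proved this when no flat of codimension two lies on more than three hyperplanes.

\begin{thebibliography}{99}

\bibitem{A}
T. Abe, {\em Chambers of 2-affine arrangements and freeness of 3-arrangements}, J. Algebraic Combin. 38 (2013), 65--78.

\bibitem{AEFY}
T. Abe, N. Enomoto, M. Feigin, M. Yoshinaga, {\em Free reflection multiarrangements and quasi-invariants}, arXiv:2112.06738.

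\bibitem{ANN}
T. Abe, K. Nuida, Y. Numata, {\em Signed-eliminable graphs and free multiplicities on the braid arrangement}, J. Lond. Math. Soc. 80 (2009), 121--134.

\bibitem{ARSY}
T. Abe, G. R\"ohrle, C. Stump, M. Yoshinaga, {\em A Hodge filtration of logarithmic vector fields for well-generated complex reflection groups}, arXiv:1809.05026.

\bibitem{ATWaka}
T. Abe, H. Terao, A. Wakamiko, {\em Equivariant multiplicities of Coxeter arrangements and invariant bases}, Adv. Math. 230 (2012), 2364--2377.

\bibitem{ATWake}
T. Abe, H. Terao, M. Wakefield, {\em The characteristic polynomial of a multiarrangement}, Adv. Math. 215 (2007), 825--838.

\bibitem{ATWeuler}
T. Abe, H. Terao, M. Wakefield, {\em The Euler multiplicity and addition-deletion theorems for multiarrangements}, J. Lond. Math. Soc. 77 (2008), 335--348.

\bibitem{AY}
T. Abe, M. Yoshinaga, {\em Coxeter multiarrangements with quasi-constant multiplicities}, J. Algebra 322 (2009), 2839--2847.

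\bibitem{BC}
Yu. Berest, O. Chalykh, {\em Quasi-invariants of complex reflection groups}, Compos. Math. 147 (2011), 965--1002.

\bibitem{dBP1}
M. de Borbon, D. Panov, {\em A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem{dBP2}
M. de Borbon, D. Panov, {\em The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem{CHL}
W. Couwenberg, G. Heckman, E. Looijenga, {\em Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem{Di}
M. DiPasquale, {\em Inequalities for free multi-braid arrangements}, Proc. Japan Acad. Ser. A 94 (2018), 36--41.

\bibitem{DFMS}
M. DiPasquale, C. Francisco, J. Mermin, J. Schweig, {\em Free and non-free multiplicities on the $A_3$ arrangement}, J. Algebra 544 (2020), 498--532.

\bibitem{Do}
V. Dotsenko, {\em Twisted logarithmic de Rham complexes and the rational hit conjecture}, arXiv:2610.26028.

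\bibitem{FWY}
M. Feigin, Z. Wang, M. Yoshinaga, {\em Integral expressions for derivations of multiarrangements}, Internat. J. Math. 36 (2025), 2450085.

\bibitem{Ho}
A.J. Hoffman, {\em On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{HMRS}
T. Hoge, T. Mano, G. R\"ohrle, C. Stump, {\em Freeness of multi-reflection arrangements via primitive vector fields}, Adv. Math. 350 (2019), 63--96.

\bibitem{HR1}
T. Hoge, G. R\"ohrle, {\em On supersolvable reflection arrangements}, Proc. Amer. Math. Soc. 142 (2014), 3787--3799.

\bibitem{HR2}
T. Hoge, G. R\"ohrle, {\em Ziegler's multi-reflection arrangements are free}, arXiv:1403.4725.

\bibitem{LT}
G. Lehrer, D. Taylor, {\em Unitary reflection groups}, Cambridge University Press (2009).

\bibitem{LS}
Z.-Q. Luo, J.F. Sturm, {\em Error bounds for quadratic systems}, in: High performance optimization, Kluwer (2000), 383--404.

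\bibitem{Op}
E. Opdam, {\em Lecture notes on Dunkl operators for real and complex reflection groups}, Mathematical Society of Japan, Tokyo (2000).

\bibitem{OT}
P. Orlik, H. Terao, {\em Arrangements of hyperplanes}, Grundlehren der mathematischen Wissenschaften 300, Springer (1992).

\bibitem{Sa}
K. Saito, {\em Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{ST}
L. Solomon, H. Terao, {\em The double Coxeter arrangement}, Comment. Math. Helv. 73 (1998), 237--258.

\bibitem{T80}
H. Terao, {\em Free arrangements of hyperplanes and unitary reflection groups}, Proc. Japan Acad. Ser. A 56 (1980), 389--392.

\bibitem{T}
H. Terao, {\em Multiderivations of Coxeter arrangements}, Invent. Math. 148 (2002), 659--674.

\bibitem{Y}
M. Yoshinaga, {\em The primitive derivation and freeness of multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A 78 (2002), 116--119.

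\bibitem{Z}
G. Ziegler, {\em Multiarrangements of hyperplanes and their freeness}, Contemp. Math. 90 (1989), 345--359.

\end{thebibliography}

\end{document}
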